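\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{times,fullpage,microtype}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\catM}{\mathbf{M}}
\newcommand{\catN}{\mathbf{N}}
\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\RigSm}{RigSm}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\uhom}{\underline{Hom}}

\begin{document}

\title{Dagger motives and rigid motives via Weierstrass domains}
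\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vezzani's theorem that completion identifies the \'etale motives of smooth dagger varieties with those of smooth rigid analytic varieties. It covers effective and stable motives, any dagger base and any ring of coefficients. Newton's method reduces the theorem to Weierstrass domains in poly-discs. Modulo translations by a small poly-disc, such a domain has the same overconvergent and convergent points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The de Rham cohomology of the closed unit disc over a $p$-adic field is infinite dimensional. The remedy of Monsky--Washnitzer \cite{mw} and Gro\ss e-Kl\"onne \cite{gk} is to use overconvergent functions, that is, to endow a rigid analytic variety with a \emph{dagger structure}. On a smooth variety such structures exist locally, but they are not canonical and morphisms need not respect them.

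Classically, one handles these choices with Bosch's version of Artin approximation \cite{bosch}. Vezzani proved that they disappear in Ayoub's category of rigid analytic motives \cite{ayoub}. His result \cite[Theorem 4.23]{vez}, on which he builds the overconvergent and the Monsky--Washnitzer realizations, is the following (see Theorem \ref{main}).

\begin{thm*}[Vezzani]
Let $S$ be a dagger space over a complete non-archimedean field, with completion $\hat S$, and let $\Lambda$ be a commutative ring. Completion $l\colon\RigSm^\dagger\!/S\ra\RigSm/\hat S$ induces monoidal triangulated equivalences
$$
\RigDA^{\dagger\eff}_{\et}(S,\Lambda)\cong\RigDA^{\eff}_{\et}(\hat S,\Lambda),\qquad
\RigDA^{\dagger}_{\et}(S,\Lambda)\cong\RigDA_{\et}(\hat S,\Lambda).
$$
\end{thm*}

The proof in \cite{vez} compares two cubical singular complexes. Its core is a simultaneous deformation of finitely many maps $\hat X\times\B^n\ra\hat Y$ into overconvergent ones, which preserves all coincidences between their faces \cite[Section 3]{vez}. This requires an implicit function theorem, the algebraic closedness of a dagger algebra in its completion, a Chinese remainder theorem with norm estimates, and an induction on the number of maps. The later variants in \cite[Theorem 3.9]{lbv} and \cite{ev} are modelled on this proof, and the continuity theorem of \cite{agv} uses similar approximation techniques.

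The proof given here approximates no homotopies. It rests on two observations.
\begin{enumerate}
\item By Newton's method, a smooth affinoid in a poly-disc is a retract of a thin tube around it. Both categories of motives are therefore generated by Weierstrass domains $U=\{|g_1|\leq1,\ldots,|g_r|\leq1\}$ in poly-discs, with each $g_i$ overconvergent.
\item A small poly-disc acts freely on $U$ by translations. It is contractible, so dividing by it does not change the motive. The orbits are open and a dagger algebra is dense in its completion, so every orbit contains an overconvergent point.
\end{enumerate}
The same Newton iteration also lifts \'etale covers, and the rest is formal. We need neither singular complexes, nor compact generation, nor bounds on cohomological dimension.

Both devices have precedents. The quotient by a small poly-disc is used by Scholze in the proof of \cite[Lemma 5.11]{scholze}, to show that the free ball-invariant presheaf on an open subset of affine space is finitary. That lemma belongs to the different setting of the arc-site of Banach rings, but it is the closest earlier argument that we know, and Lemma \ref{free} and Proposition \ref{unit} are its dagger counterpart. Tubular neighborhoods in rigid geometry go back to Kiehl \cite{kiehl}. Newton's method for smooth systems and the perturbation of \'etale equations are also classical (see \cite{elkik} and \cite[Section 1.7]{huber}). The plan of showing that $l_*$ need not be derived, and then testing the unit on generators, is the one of \cite{vez}. Our contribution is to combine these ideas so that the cubical approximation becomes unnecessary. We prove each of them in the form we need, and use no result of \cite{vez} or \cite{scholze}.

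\section{Dagger Varieties and Weierstrass Domains}

Throughout, $K$ is a field which is complete for a non-trivial non-archimedean absolute value. Rigid varieties are adic spaces locally of finite type over $K$. One may restrict to separated and taut ones, as in \cite{vez}, without affecting the arguments.

Norms on Banach $K$-algebras are ultrametric and submultiplicative, with $\|1\|\leq1$. The open subring of power-bounded elements of $A$ is denoted by $A^\circ$. For $\rho\geq1$ and $x=(x_1,\ldots,x_n)$, the algebra $A\langle\rho^{-1}x\rangle$ consists of the series $\sum a_\nu x^\nu$ with $\|a_\nu\|\rho^{|\nu|}\ra0$, and is normed by $\max\|a_\nu\|\rho^{|\nu|}$. We only use radii $\rho$ having a power in $|K^\times|$. Quotients of affinoid algebras carry the residue norm. The norm of a vector or a matrix is the largest norm of an entry.

\begin{dfn}[{\cite{gk}}]
Put $K\langle y\rangle^\dagger=\bigcup_{\rho>1}K\langle\rho^{-1}y\rangle$, where $y=(y_1,\ldots,y_m)$. A \emph{dagger algebra} is a quotient $A=K\langle y\rangle^\dagger/I$. Its \emph{completion} is $\hat A=K\langle y\rangle/(I)$, and $A\langle x\rangle^\dagger$ is the dagger algebra $K\langle y,x\rangle^\dagger/(I)$.
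\end{dfn}

\begin{prop}[{\cite[1.4, 1.6, 1.7, 1.9 and 1.16]{gk}}]\label{dagger}
Let $A$ be a dagger algebra.
\begin{enumerate}
\item The ring $A$ is noetherian. The map $A\ra\hat A$ is faithfully flat, hence injective, and has dense image.
\item If $R$ is a dagger algebra over $A$, the $A$-algebra maps $A\langle x\rangle^\dagger\ra R$ are continuous and correspond, by evaluation at $x$, to the $n$-tuples in $R\cap\hat R^\circ$.
\end{enumerate}
\end{prop}

Fix a finite set of generators of $I$. For $\rho>1$ close to $1$ they lie in $K\langle\rho^{-1}y\rangle$, and we let $A_\rho$ be the quotient by them. By construction, we have
\begin{equation}\label{colim}
A\langle x\rangle^\dagger=\varinjlim_{\rho\ra1}A_\rho\langle\rho^{-1}x\rangle.
\end{equation}

Dagger spaces are glued from the affinoid ones $\Spa^\dagger A$. Completion extends to a functor $l\colon X\mapsto\hat X$ to rigid varieties, which preserves fiber products and does not change the underlying space \cite[1.16, 2.13 and 2.19]{gk}. By definition, a map of dagger spaces is smooth or \'etale, and a family of maps is an \'etale cover, if its completion is. On the rigid side we need the following standard facts. We write $J_f=(\partial f_i/\partial x_j)$ for the Jacobian matrix of a column $f$ of power series.

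\begin{prop}[{\cite[Definition 1.6.5 and Proposition 1.7.1]{huber}, \cite[Section 3.1]{djvdp}}]\label{rigid}
Let $\Spa B\ra\Spa A$ be a map of affinoid rigid varieties.
\begin{enumerate}
\item If it is smooth and $B=A\langle x\rangle/I$, then the projection $A\langle x\rangle/I^2\ra B$ has a continuous $A$-algebra section.
\item It is \'etale if and only if there is a presentation $B=A\langle x_1,\ldots,x_n\rangle/(f_1,\ldots,f_n)$ such that $J_f$ is invertible over $B$.
\end{enumerate}
\end{prop}

\begin{dfn}\label{weier}
Let $V=\Spa^\dagger A$. A \emph{Weierstrass domain over $V$} is an open subspace of a poly-disc $\B^{n\dagger}_V=\Spa^\dagger A\langle x\rangle^\dagger$ of the form
$$
\{|g|\leq1\}=\Spa^\dagger A\langle x,u\rangle^\dagger/(g-u),
$$
where $g=(g_1,\ldots,g_r)$ has entries in $A\langle x\rangle^\dagger$ and $u=(u_1,\ldots,u_r)$. It is smooth over $V$.
\end{dfn}

\section{Retraction Results}

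This section contains one Newton iteration and two applications of it.

\begin{dfn}
Let $A$ be a Banach $K$-algebra and let $\rho,M\geq1$. A column $f\in A\langle\rho^{-1}x\rangle^r$ is \emph{$M$-smooth} if $\|f\|\leq M$ and there are an $n\times r$ matrix $Q$ and $r\times r$ matrices $C_1,\ldots,C_r$ over $A\langle\rho^{-1}x\rangle$, all of norm at most $M$, such that
\begin{equation}\label{N}
f=\Big(J_fQ+\sum_if_iC_i\Big)f.
\end{equation}
\end{dfn}

Equation \eqref{N} can be solved in the $C_i$ precisely when $f\equiv J_fQf$ modulo $(f_1,\ldots,f_r)^2$.

\begin{lemma}\label{newton}
Let $f\in A\langle\rho^{-1}x\rangle^r$ be $M$-smooth and let $A\ra B$ be a map of Banach algebras which does not increase norms. Suppose that $a\in B^n$ satisfies $\|a\|\leq\rho$ and $\|f(a)\|<M^{-3}$. Then there is $b\in B^n$ with $\|b-a\|<1$ and $f(b)=0$. Moreover, $\phi(b)=\phi(a)$ for every continuous map of Banach algebras $\phi\colon B\ra B'$ such that $\phi(f(a))=0$.
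\end{lemma}

\begin{proof}
Put $\varepsilon=\|f(a)\|$ and $h=-Q(a)f(a)$. Evaluation at $a$ does not increase norms, so $\|h\|\leq M\varepsilon<1$ and $\|a+h\|\leq\rho$. Expanding each monomial of $f$ and using \eqref{N}, we find
$$
f(a+h)=f(a)+J_f(a)h+e=\sum_if_i(a)C_i(a)f(a)+e\qquad\text{with }\|e\|\leq M\|h\|^2.
$$
Hence $\|f(a+h)\|\leq M^3\varepsilon^2=\theta\varepsilon$, where $\theta=M^3\varepsilon<1$. We can therefore iterate, putting $a_0=a$ and $a_{k+1}=a_k-Q(a_k)f(a_k)$. We get $\|f(a_k)\|\leq\theta^k\varepsilon$ and $\|a_{k+1}-a_k\|\leq M\theta^k\varepsilon$. The limit $b$ of the $a_k$ is thus a zero of $f$ with $\|b-a\|\leq M\varepsilon<1$.

If $\phi(a_k)=\phi(a)$, then $\phi(f(a_k))=\phi(f(a))=0$ by continuity, so $\phi(a_{k+1})=\phi(a)$. The last claim follows by induction.
\end{proof}

\begin{prop}\label{retract}
Let $V=\Spa^\dagger A$ be an affinoid dagger space.
\begin{enumerate}
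\item Any affinoid rigid variety $Y$ smooth over $\hat V$ is a retract, over $\hat V$, of the completion of a Weierstrass domain over $V$.
\item Any affinoid dagger space $Y$ smooth over $V$ is a retract, over $V$, of a Weierstrass domain over $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P=A\langle x\rangle^\dagger$, so that $\hat P=\hat A\langle x\rangle$.

(1) Write $\mcO(Y)=\hat P/I$ with $I=(f_1,\ldots,f_r)$. The section of Proposition \ref{rigid}(1) sends $x$ to the class of $x-Qf$ for some matrix $Q$. In $\hat P/I^2$ we then have
$$
0=f(x-Qf)=f-J_fQf.
$$
Thus \eqref{N} has a solution over $\hat P$, and $f$ is $M$-smooth for some $M$. Choose $c\in K^\times$ with $|c|<M^{-3}$ and apply Lemma \ref{newton} to
$$
\rho=1,\qquad B=\hat A\langle x,u\rangle/(f-cu),\qquad a=x.
$$
We get a zero $b$ of $f$ with $\|b\|\leq1$, hence an $\hat A$-algebra map $\mcO(Y)\ra B$ sending $x$ to $b$. By the last claim of the lemma, it is a section of $B\ra B/(u)=\mcO(Y)$. So $Y$ is a retract of $\Spa B=\{|f/c|\leq1\}$. By density there is $g\in P^r$ with $\|g-f/c\|\leq1$, and $\Spa B$ is the completion of $\{|g|\leq1\}$.

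(2) We run the same argument on a slightly larger poly-disc. Write $\mcO(Y)=P/(f_1,\ldots,f_r)$. Equation \eqref{N} is a linear system over $P$ in the entries of $Q$ and of the $C_i$. As $\hat Y$ is smooth over $\hat V$, we have just seen that it is solvable in $\hat P$. By faithful flatness it is solvable in $P$. By \eqref{colim}, the column $f$ then comes from an $M$-smooth column over $A_\rho\langle\rho^{-1}x\rangle$, still denoted by $f$, for some $\rho>1$ and some $M$. Choose $c\in K^\times$ with $|c|\rho<M^{-3}$ and let $b$ be given by Lemma \ref{newton} for
$$
B=A_\rho\langle\rho^{-1}x,\rho^{-1}u\rangle/(f-cu),\qquad a=x.
$$
Let $U$ be the Weierstrass domain $\{|f/c|\leq1\}$ over $V$. The natural continuous map $B\ra\mcO(\hat U)$ lands in $\mcO(U)$. Let $b'\in\mcO(U)^n$ be the image of $b$. The entries of $b'-x$ are topologically nilpotent, so those of $b'$ are power-bounded, and $f(b')=0$. By Proposition \ref{dagger}(2), $x\mapsto b'$ defines an $A$-algebra map $\mcO(Y)\ra\mcO(U)$. It is a section of $\mcO(U)\ra\mcO(U)/(u)=\mcO(Y)$, by the last claim of Lemma \ref{newton} applied to $B\ra\mcO(\hat Y)$.
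\end{proof}

\begin{prop}\label{covers}
Let $X$ be a dagger space. Every \'etale cover of $\hat X$ is refined by the completion of an \'etale cover of $X$.
\end{prop}

\begin{proof}
We may assume that $X=\Spa^\dagger R$ and that the members of the cover are affinoid. Let $W$ be one of them. It suffices to find an \'etale map $X'\ra X$ together with maps $\hat X'\ra W$ and $W\ra\hat X'$ over $\hat X$. Indeed, as $W$ varies, the former maps give the refinement and the latter show that the spaces $X'$ cover $X$.

By Proposition \ref{rigid}(2) we can write $\mcO(W)=\hat R\langle x\rangle/(f_1,\ldots,f_n)$, where $J_fQ+\sum f_iC_i=1$ for some $n\times n$ matrices $Q,C_i$ over $\hat R\langle x\rangle$. Let $M\geq1$ bound the norms of $f$, $Q$ and the $C_i$. Choose $g\in R[x]^n$ with $\|g-f\|<M^{-3}$. The matrix $E=J_gQ+\sum g_iC_i$ satisfies $\|E-1\|\leq M\|g-f\|<1$. It is therefore invertible with $\|E^{-1}\|\leq1$, and
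$$
J_g\,QE^{-1}+\sum_ig_i\,C_iE^{-1}=1.
$$
It follows that $X'=\Spa^\dagger R\langle x\rangle^\dagger/(g)$ is \'etale over $X$, and that $g$, like $f$, is $M$-smooth. In $\mcO(\hat X')$ we have $\|f(x)\|\leq\|f-g\|<M^{-3}$. Lemma \ref{newton} gives a zero of $f$ of norm at most $1$ in this ring, hence a map $\hat X'\ra W$. Exchanging $f$ and $g$ gives a map $W\ra\hat X'$.
\end{proof}

\section{Dagger and Rigid Motives}

We fix a dagger space $S$ and a commutative ring $\Lambda$. Let $\RigSm^\dagger\!/S$ [resp. $\RigSm/\hat S$] be the category of dagger spaces smooth over $S$ [resp. rigid varieties smooth over $\hat S$], with the \'etale topology. Let $\catD^\dagger$ [resp. $\catD$] be the unbounded derived category of presheaves of $\Lambda$-modules on it. We identify a space with the presheaf of sets it represents, and write $\Lambda(F)$ for the free presheaf of $\Lambda$-modules on a presheaf of sets $F$. A complex is \emph{locally acyclic} if its homology presheaves have zero \'etale sheafification. A \emph{localizing} subcategory is a triangulated subcategory closed under direct sums, and ``generated'' always refers to such subcategories.

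\begin{dfn}
Let $\catN^\dagger\subset\catD^\dagger$ be generated by the locally acyclic complexes and by the cones of the projections $\Lambda(\B^{1\dagger}_X)\ra\Lambda(X)$, for $X$ in $\RigSm^\dagger\!/S$. Define $\catN\subset\catD$ in the same way, using $\B^1$. The categories of \emph{effective motives} are the Verdier quotients
$$
\RigDA^{\dagger\eff}_{\et}(S,\Lambda)=\catD^\dagger/\catN^\dagger,\qquad
\RigDA^{\eff}_{\et}(\hat S,\Lambda)=\catD/\catN.
$$
Equivalently, they are the homotopy categories of the corresponding left Bousfield localizations $\catM^\dagger$ and $\catM$ of the projective model structures on complexes of presheaves. Put $T^\dagger=(\Lambda(\mathbb{P}^{1\dagger}_S)/\Lambda(\infty))[-2]$ and $T=(\Lambda(\mathbb{P}^{1}_{\hat S})/\Lambda(\infty))[-2]$. The categories of \emph{stable motives} $\RigDA^\dagger_{\et}(S,\Lambda)$ and $\RigDA_{\et}(\hat S,\Lambda)$ are the stable homotopy categories of $T^\dagger$-spectra in $\catM^\dagger$ and of $T$-spectra in $\catM$.
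\end{dfn}

These are the categories of \cite[Section 4]{vez}. The effective ones are monoidal, with $\Lambda(X)\otimes\Lambda(Y)$ the motive of the product over the base. The stable ones get their monoidal structure from their description by symmetric spectra.

\begin{rmk}\label{formal}
We use the following general facts. Localizing subcategories are closed under retracts, and the associated quotient functors commute with sums \cite[Section 3.2]{neeman}. The categories $\catD^\dagger$ and $\catD$ are generated by the objects $\Lambda(X)$. A localizing subcategory which contains the terms of a complex $\cdots\ra F_1\ra F_0\ra0$ contains the complex, since the latter is the homotopy colimit of its brutal truncations.
\end{rmk}

\begin{prop}\label{gen}
Let $U$ run over the Weierstrass domains over the affinoid open subspaces of $S$. The motives $\Lambda(U)$ generate $\RigDA^{\dagger\eff}_{\et}(S,\Lambda)$, and the motives $\Lambda(\hat U)$ generate $\RigDA^{\eff}_{\et}(\hat S,\Lambda)$.
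\end{prop}

\begin{proof}
Call an object $Y$ of either site \emph{small} if it is affinoid and maps into $V$ [resp. $\hat V$] for some affinoid open $V\subset S$. For any presheaf of $\Lambda$-modules $F$, the map $\bigoplus\Lambda(Y)\ra F$, indexed by all sections of $F$ over small objects, is surjective on small objects. Repeating this with the kernel, we get a complex $\cdots\ra F_1\ra F_0\ra F\ra0$ which is exact on small objects and in which each $F_k$ is a sum of presheaves $\Lambda(Y)$ with $Y$ small. It is locally acyclic, because every object has an open cover by small ones. By Remark \ref{formal}, the motives of small objects generate. By Proposition \ref{retract}, they are retracts of the motives in the statement.
\end{proof}

We call a map $F\ra F'$ of presheaves of sets on $\RigSm^\dagger\!/S$ a \emph{motivic equivalence} if $\Lambda(F)\ra\Lambda(F')$ is invertible in $\catD^\dagger/\catN^\dagger$. Let $\mcO^\circ$ be the presheaf of rings represented by $\B^{1\dagger}_S$. Its value on $\Spa^\dagger R$ is $R\cap\hat R^\circ$. Free actions and quotients of presheaves are understood sectionwise.

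\begin{lemma}\label{free}
Let $G$ be a presheaf of $\mcO^\circ$-modules whose additive group acts freely on a presheaf of sets $F$. Then $F\ra F/G$ is a motivic equivalence.
\end{lemma}

\begin{proof}
The complexes $C$ such that the cone of $C\otimes\Lambda(\mcO^\circ)\ra C$ lies in $\catN^\dagger$ form a localizing subcategory of $\catD^\dagger$. It contains every $\Lambda(X)$, so it is all of $\catD^\dagger$. Hence, for any presheaf of sets $E$, the projection $E\times\mcO^\circ\ra E$ is a motivic equivalence, and its sections $0$ and $1$ induce the same map of motives. Taking $E=F\times G^k$ and using the homotopy $(y,v,t)\mapsto(y,tv)$, we see that the zero section $F\ra F\times G^k$ is a motivic equivalence.

Let $Z_\bullet$ be the \v{C}ech nerve of $F\ra F/G$. This map is surjective on sections, so $\Lambda(Z_\bullet)\ra\Lambda(F/G)$ is a quasi-isomorphism. As the action is free, $Z_k\cong F\times G^k$ and the diagonal $F\ra Z_k$ is the zero section. The diagonals embed the constant simplicial presheaf $\Lambda(F)$ into $\Lambda(Z_\bullet)$, and by the first paragraph each term of the cokernel lies in $\catN^\dagger$. By Remark \ref{formal}, so does the associated complex. Therefore $\Lambda(F)\ra\Lambda(Z_\bullet)$ is invertible in $\catD^\dagger/\catN^\dagger$.
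\end{proof}

For a presheaf $F$ on $\RigSm/\hat S$ we put $(l_*F)(X)=F(\hat X)$. The functor $l_*$ commutes with all limits and colimits, and with $\Lambda(-)$. On presheaves of $\Lambda$-modules, its left adjoint $l^*$ sends $\Lambda(X)$ to $\Lambda(\hat X)$, and is monoidal because $l$ preserves finite products. We obtain an adjunction $\LL l^*\colon\catD^\dagger\rightleftarrows\catD\colon l_*$ with $\LL l^*\Lambda(X)=\Lambda(\hat X)$. We write $\hat\mcO^\circ$ for the presheaf of $\mcO^\circ$-algebras $l_*\B^1_{\hat S}$, whose value on $\Spa^\dagger R$ is $\hat R^\circ$.

\begin{prop}\label{adj}
We have $\LL l^*\catN^\dagger\subset\catN$ and $l_*\catN\subset\catN^\dagger$. The adjunction therefore descends to an adjunction $(\LL l^*,\RR l_*)$ on effective motives, in which $\RR l_*$ is computed by $l_*$ and both functors commute with sums.
\end{prop}

\begin{proof}
Both functors are triangulated and commute with sums on the derived categories, so it suffices to consider the generators of $\catN^\dagger$ and $\catN$.

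The first inclusion is the usual functoriality of motives with respect to the site. The locally acyclic complexes are generated by the cones of the maps $\Lambda(X_\bullet)\ra\Lambda(X)$ attached to \'etale hypercovers (see \cite[Section 5]{cg} and \cite[Sections 6 and 9]{dhi}). The functor $l$ preserves these hypercovers, as it preserves \'etale covers and fiber products. It also sends $\B^{1\dagger}_X$ to $\B^1_{\hat X}$.

We turn to the second inclusion. Let $F$ be a presheaf on $\RigSm/\hat S$ with zero sheafification. A section in $(l_*F)(X)=F(\hat X)$ vanishes on an \'etale cover of $\hat X$, hence on an \'etale cover of $X$ by Proposition \ref{covers}. Being exact, $l_*$ thus preserves locally acyclic complexes. Finally, for $Y$ in $\RigSm/\hat S$, the map $l_*\B^1_Y\ra l_*Y$ is the projection $l_*Y\times\hat\mcO^\circ\ra l_*Y$. It is a motivic equivalence by Lemma \ref{free} with $G=\hat\mcO^\circ$.
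\end{proof}

The next statement takes the place of the approximation of homotopies.

\begin{prop}\label{unit}
Let $U$ be a Weierstrass domain over an affinoid open subspace $V$ of $S$. Then the natural map $U\ra l_*\hat U$ is a motivic equivalence.
\end{prop}

\begin{proof}
Write $V=\Spa^\dagger A$ and $U=\{|g|\leq1\}\subset\B^{n\dagger}_V$. Choose $c\in K^\times$ with $|c|\leq1$ and $|c|\,\|g\|\leq1$. In $\hat A\langle x,v\rangle$ we have
$$
\|g(x+cv)-g(x)\|\leq|c|\,\|g\|\leq1.
$$
The formula $(x,v)\mapsto x+cv$ therefore defines an action of $G=(\mcO^\circ)^n$ on $U$ and a compatible action of $\hat G=(\hat\mcO^\circ)^n$ on $l_*\hat U$. Both are free, since $c$ is invertible in $K$. By Lemma \ref{free}, the vertical maps in the square
$$
\xymatrix{
U\ar[r]\ar[d]&l_*\hat U\ar[d]\\
U/G\ar[r]&(l_*\hat U)/\hat G
}
$$
are motivic equivalences. It suffices to show that the bottom map is bijective on every affinoid $X=\Spa^\dagger R$, for it then becomes invertible after sheafification.

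If $X\ra S$ does not factor through $V$, both sets are empty. Otherwise, $E=\hat U(\hat X)$ is a subset of $\hat R^n$ which is a union of cosets of the open subgroup $H=c(\hat R^\circ)^n$. By Proposition \ref{dagger}(2) we have $U(X)=E\cap R^n$ and $cG(X)=H\cap R^n$. The map in question is thus
$$
(E\cap R^n)/(H\cap R^n)\ra E/H.
$$
It is clearly injective. It is surjective because the cosets of $H$ are open and $R^n$ is dense in $\hat R^n$.
\end{proof}

\begin{thm}\label{main}
For any dagger space $S$ and any commutative ring $\Lambda$, the functors
$$
\begin{aligned}
\LL l^*\colon\RigDA^{\dagger\eff}_{\et}(S,\Lambda)&\ra\RigDA^{\eff}_{\et}(\hat S,\Lambda),\\
\LL l^*\colon\RigDA^{\dagger}_{\et}(S,\Lambda)&\ra\RigDA_{\et}(\hat S,\Lambda)
\end{aligned}
$$
are monoidal triangulated equivalences, with quasi-inverse $\RR l_*$.
\end{thm}

\begin{proof}
By Proposition \ref{adj}, the effective motives $C$ for which the unit $C\ra\RR l_*\LL l^*C$ is invertible form a localizing subcategory. By Proposition \ref{unit} it contains the generators $\Lambda(U)$ of Proposition \ref{gen}. Hence $\LL l^*$ is fully faithful. Its essential image is then a localizing subcategory containing the generators $\Lambda(\hat U)$, so $\LL l^*$ is an equivalence. It is monoidal because $l^*$ is.

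The stable case follows by a standard argument (compare \cite[Section 5]{hovey}). We have shown that $(l^*,l_*)$ is a Quillen equivalence between $\catM^\dagger$ and $\catM$. As $l^*$ is monoidal and $l^*T^\dagger\cong T$, it extends levelwise to spectra, and the extension is a Quillen equivalence for the levelwise model structures. Inside the levelwise homotopy categories, the stable ones are the full subcategories of $\Omega$-spectra. We have $l_*\uhom(T,-)\cong\uhom(T^\dagger,l_*-)$, and $l_*$ preserves and reflects weak equivalences between fibrant objects. So a levelwise fibrant spectrum $E$ is an $\Omega$-spectrum if and only if $l_*E$ is one. Thus $\RR l_*$ restricts to an equivalence of the stable categories, and its left adjoint $\LL l^*$ is a quasi-inverse. The same argument applies to symmetric spectra, on which $l^*$ is monoidal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ayoub}
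J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. (N.S.) \textbf{140--141} (2015).

\bibitem{agv}
J.~Ayoub, M.~Gallauer and A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022), e61.

\bibitem{bosch}
S.~Bosch, \emph{A rigid analytic version of M.~Artin's theorem on analytic equations}, Math. Ann. \textbf{255} (1981), 395--404.

\bibitem{cg}
U.~Choudhury and M.~Gallauer, \emph{Homotopy theory of dg sheaves}, Comm. Algebra \textbf{47} (2019); arXiv:1511.02828.

\bibitem{djvdp}
A.~J. de~Jong and M.~van~der Put, \emph{\'Etale cohomology of rigid analytic spaces}, Doc. Math. \textbf{1} (1996), 1--56.

\bibitem{dhi}
D.~Dugger, S.~Hollander and D.~C. Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem{elkik}
R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

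\bibitem{ev}
V.~Ertl and A.~Vezzani, \emph{Berthelot's conjecture via homotopy theory}, arXiv:2406.02182.

\bibitem{gk}
E.~Gro\ss e-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure sheaf}, J. Reine Angew. Math. \textbf{519} (2000), 73--95.

\bibitem{hovey}
M.~Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra \textbf{165} (2001), 63--127.

\bibitem{huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{kiehl}
R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967), 5--20.

\bibitem{lbv}
A.-C. Le~Bras and A.~Vezzani, \emph{The de Rham--Fargues--Fontaine cohomology}, Algebra Number Theory \textbf{17} (2023), no.~12; arXiv:2105.13028.

\bibitem{mw}
P.~Monsky and G.~Washnitzer, \emph{Formal cohomology. I}, Ann. of Math. (2) \textbf{88} (1968), 181--217.

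\bibitem{neeman}
A.~Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem{scholze}
P.~Scholze, \emph{Berkovich motives}, arXiv:2412.03382.

\bibitem{vez}
A.~Vezzani, \emph{The Monsky--Washnitzer and the overconvergent realizations}, Int. Math. Res. Not. IMRN (2018), no.~11, 3443--3489; arXiv:1509.01718.

\end{thebibliography}

\end{document}
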